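\documentclass[a4paper,11pt]{article}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wild}[1]{\Sha^2({#1},\zp(i))}
\newcommand{\tame}[1]{H^2(o'_{#1},\zp(i))}

\begin{document}
\title{\textsc{A splitting threshold for the wild kernel\\ inside the tame kernel}}
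\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $k$ be a number field, $p$ an odd prime and $i\geq 2$. Caputo and Movahhedi proved that the \'etale wild kernel $\wild{k}$ is a direct summand of $\tame{k}$ when an Iwasawa invariant $\Psi$ vanishes, a descent map splits, and the conjectures of Gross and Leopoldt hold in the cyclotomic tower. We remove both conjectures, and we compute the extension for every $k$, which gives a necessary and sufficient condition. In all high layers of the tower, the inclusion splits exactly when $v_p(i-1)$ is less than a threshold, and this threshold is infinite if and only if $\Psi=0$. Every finite threshold occurs for every odd $p$, so that for a single $i$ the vanishing of $\Psi$ is not necessary. We also show that Greenberg's conjecture is equivalent to a splitting statement. Most of the results extend to $p=2$.
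\end{abstract}

\section{Introduction and notations}

Let $k$ be a number field and $p$ an odd prime. The norm residue symbols at the $p$-adic places give an exact sequence
$$0\to W\!K_2(k)\{p\}\to K_2(o_k)\{p\}\to\bigoplus_{v\mid p}\mu(k_v)\{p\}\to\mu(k)\{p\}\to0 .$$
The quotient of the tame kernel by the wild kernel is therefore known, and to pass from the structure of one group to that of the other one has to identify an extension. By \cite{Ta,Sc}, the first map is the case $i=2$ of the inclusion
$$\iota_{k,i}:\wild{k}=\ker\Big(\tame{k}\to\bigoplus_{v\mid p\infty}H^2(k_v,\zp(i))\Big)\longrightarrow\tame{k},$$
where $o'_k=o_k[1/p]$ and the cohomology is \'etale. We always take $i\geq2$, so that these groups are finite (\cite{So}).

The question whether $\iota_{k,i}$ splits was raised by Caputo and Movahhedi \cite{CM}. Let $K=k(\mu_p)$ and $\Delta=\Gal(K/k)$. Let $A'_{K_n}$ be the $p$-part of the class group of the $p$-integers of the $n$-th cyclotomic layer, and put $X'_{K_\infty}=\varprojlim A'_{K_n}$. Their answer involves the groups
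$$\Psi(K_n)=\ker\big((X'_{K_\infty})_{\Gal(K_\infty/K_n)}\to A'_{K_n}\big),\qquad\Psi(K_\infty)=\varinjlim\Psi(K_n),$$
studied in \cite{LMN}. Their main theorem \cite[Theorem 3.8]{CM} says that $\iota_{k,i}$ splits if
\begin{itemize}
\item[(a)] the surjection $\tame{k}\to\big(\varinjlim\tame{k_n}\big)^{\Gal(k_\infty/k)}$ splits,
\item[(b)] $\Psi(K_\infty)(i-1)^\Delta=0$, and
\item[(c)] all the $K_n$ satisfy the conjectures of Gross and Leopoldt.
\end{itemize}
By \cite{Va}, (a) holds in high layers if the $\mu$-invariant of $X'_{K_\infty}$ is zero. They also prove that $\Psi(K)(i-1)^\Delta=0$ is sufficient when the $p$-adic places are totally ramified in $K_\infty/K$ (\cite[Corollary 4.5]{CM}). Finally, they translate the purity of the wild kernel into a sequence of conditions on class groups, one for each power of $p$ (\cite[Theorem 5.3]{CM}).

We first compute the extension itself. Proposition \ref{pres} describes $\tame{k}$ by generators and relations over $\wild{k}$, and the relations are read off from the $p$-adic decomposition groups. This gives a necessary and sufficient condition for every $k$, with at most one congruence for each $p$-adic place (Theorem \ref{crit}). In the totally ramified case it says that $\Psi(K)(i-1)^\Delta$ need not vanish: it only has to be divisible, inside the coinvariants of $X'_{K_\infty}$, by an explicit power of $p$ (Corollary \ref{psicrit}).

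We then go up the tower, with no conjecture and no assumption on $\mu$. There are $N\in\mathbb N$ and a \emph{threshold} $r\in\mathbb N\cup\{\infty\}$, depending on $i$ only through its class modulo $[K:k]$, such that for all $n\geq N$
$$\iota_{k_n,i}\text{ splits}\iff v_p(i-1)<r .$$
Moreover $r=\infty$ if and only if (b) holds (Theorem \ref{threshold}). In particular (b) alone implies splitting in all high layers. We show that (b) is also equivalent to the splitting of the direct limit of the $\iota_{k_n,i}$, and that (c) can be deleted from the theorem of Caputo and Movahhedi (Theorem \ref{equiv}). As an application, for any one odd $i\geq3$, Greenberg's conjecture at $p$ holds for all totally real fields if and only if $\iota_{k_n,i}$ splits for all totally real $k$ and all large $n$ (Theorem \ref{green}).

It is natural to ask whether splitting in all high layers, for a single $i$, already forces (b). It does not, whatever the odd prime $p$ and the integer $i$. Indeed every finite threshold is attained by infinitely many abelian fields of degree $2p(p-1)$ (Theorem \ref{real}). This is the most substantial part of the paper. It rests on an equidistribution theorem for the eigenvalues of a generator of $\Gal(k_\infty/k)$ in a family of Iwasawa modules of constant rank.

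The results of Sections \ref{back}--\ref{tower} also hold for $p=2$, unless $i$ is even and $\sqrt{-1}\notin k_\infty$. In that case we prove only that the threshold exists (Section \ref{two}). The paper ends with examples. They include a real quadratic field with threshold $1$, and they show that neither (a) nor the ramification hypothesis of \cite[Corollary 4.5]{CM} can simply be dropped.

\subsection*{Notations}
The prime $p$ is now arbitrary, $0\in\mathbb N$, and $j=i-1$.

\medskip\noindent
\begin{tabular}{ll}
$k_\infty$, $k_n$ & cyclotomic $\zp$-extension of $k$ and its layers; $K=k(\mu_p)$, $K_n=Kk_n$;\\
$\cG=\Delta\times\Gamma$ & $\Gal(K_\infty/k)$, with $\Gamma=\Gal(K_\infty/K)$ and $\Gamma_n=\Gamma^{p^n}$;\\
$\gamma$, $T$, $\omega_n$ & a topological generator of $\Gamma$, $\gamma-1$ and $\gamma^{p^n}-1$;\\
$\Lambda$, $\m$ & $\zp[\![\Gamma]\!]$ and its maximal ideal;\\
$M^\circ$, $\overline M$ & largest finite submodule of a finitely generated $\Lambda$-module $M$, and $M/M^\circ$;\\
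$\kappa$, $u$ & cyclotomic character, and its value on a lift of $\gamma$ to $\Gal(\overline k/K)$;\\
$d$, $e$ & $[k(\mu_{p^\infty}):k_\infty]$ (which is $[K:k]$ for odd $p$) and $v_p(\log u)$;\\
$c_n$, $\tau_n$ & $u^{-jp^n}-1$ and $\omega_n-c_n$; we write $\tau=\tau_0$.
\end{tabular}

\medskip\noindent
Provided that $n\geq1$ when $p=2$, we have
\begin{equation}\label{val}
v_p(c_n)=n+e+v_p(j).
\end{equation}
In Sections \ref{back}--\ref{tower} we assume that
\begin{equation}\tag{H}
\kappa^j\text{ factors through }\cG .
\end{equation}
This is automatic for odd $p$. For $p=2$ it means that $i$ is odd or $\sqrt{-1}\in k_\infty$. Let $\chi$ be the restriction of $\kappa^{-j}$ to $\Delta$. Both (H) and $\chi$ depend only on $i$ modulo $d$. For a $\zp[\![\cG]\!]$-module $M$ we identify $M(j)_{\Delta\times\Gamma_n}$ with $M^\chi/\tau_n$. We put
$$X=(X'_{K_\infty})^\chi,\qquad V_n=\ker(X\to A'_{K_n}),\qquad\Psi_n=V_n/\omega_nX,\qquad\Psi_\infty=\varinjlim\Psi_n,$$
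the transition maps being multiplication by $\omega_m/\omega_n$. Thus (b) reads $\Psi_\infty=0$.

The decomposition group in $\cG$ of a $p$-adic place $v$ of $k$ has the form $\cG_v=\Delta_v\times\Gamma_{n_v}$. Let $S$ be the set of $v\mid p$ with $\chi(\Delta_v)=1$, and let $s=\max_{v\in S}n_v$ (with $s=0$ if $S$ is empty).

As in \cite{CM}, Gross's conjecture for $k$ is the finiteness of $(X'_{k_\infty})_\Gamma$, and Greenberg's conjecture for a totally real $k$ is the finiteness of $X'_{k_\infty}$.

\section{Background}\label{back}

All the inclusions $\iota_{k_n,i}$, for $i$ in a fixed class modulo $d$, come from one extension of $\Lambda$-modules. This is well known (see \cite{Sc}, \cite{KM} and \cite[Section 4]{CM}; a group theoretic construction of such extensions is given in \cite{Ka}). We recall it in the form we need.

For any number field $F$, Kummer theory and the description of the Brauer group give an exact sequence
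\begin{equation}\label{kummer}
0\to A'_F\to H^2(o'_F,\zp(1))\to\bigoplus_{v\mid p}\zp\to\zp\to0 .
\end{equation}
Take $F=K_n$, pass to the limit under corestriction, and take $\chi$-parts. With $Y=\varprojlim H^2(o'_{K_n},\zp(1))^\chi$ we obtain an exact sequence of finitely generated torsion $\Lambda$-modules
\begin{equation}\label{XYW}
0\to X\to Y\to W\to0 .
\end{equation}
Here $W$ is a submodule of $P=\bigoplus_{v\in S}\Lambda/\omega_{n_v}$, and $P/W$ is $\zp$ if $\chi=1$ and $0$ otherwise. So $W$ is free over $\zp$ and $\omega_sW=0$.

\begin{prop}\label{codescent}
For every $n$, the inclusion $\iota_{k_n,i}$ is the first map of the exact sequence
\begin{equation}\label{level}
0\to X/\tau_n\to Y/\tau_n\to W/\tau_n\to0 .
\end{equation}
Restriction from $k_n$ to $k_m$ is multiplication by $\tau_m/\tau_n$, up to a unit of $\zp$. For $n\geq s$ we have $V_n=\omega_nY$.
\end{prop}
\begin{proof}
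Let $Y^q=\varprojlim H^q(o'_{K_n},\zp(1))^\chi$. By Shapiro's lemma this is cohomology with coefficients in a free $\Lambda$-module of rank one. Multiplication by $\tau_n$ on the coefficients gives
$$0\to Y/\tau_n\to\tame{k_n}\to Y^3[\tau_n]\to0 .$$
The module $Y^3$ is zero for odd $p$. For $p=2$ it comes from the real places and is a sum of copies of $\Lambda/2$. Hence $Y^3[\tau_n]=0$. In the same way $Y/\omega_n=H^2(o'_{K_n},\zp(1))^\chi$, and $P/\tau_n$ is the sum of the groups $H^2(k_{n,v},\zp(i))$ for $v\mid p$. By (H) the corresponding groups at infinity vanish.

As $u^j$ is not a root of unity, $\tau_n$ is injective on $W$ and on $P/W$. So (\ref{level}) is exact and $W/\tau_n$ injects into $P/\tau_n$, which proves the first assertion. Restriction is induced by the norm element of $\Gal(k_m/k_n)$ acting on $Y(j)$, which proves the second. Finally (\ref{kummer}) gives $V_n=X\cap\omega_nY$, and $\omega_nY\subseteq X$ for $n\geq s$.
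\end{proof}

The next lemma is a form of the biduality of Iwasawa's adjoint (see \cite{Iw} for the adjoint).

\begin{lemma}\label{adjoint}
Let $M$ be a finitely generated $\Lambda$-module such that every $M/\tau_n$ is finite, and put $M_\infty=\varinjlim M/\tau_n$, with transition maps $\tau_m/\tau_n$. Then, functorially in $M$,
$$M_\infty=\overline M_\infty,\qquad M_\infty[\tau_n]=\overline M/\tau_n,\qquad\varprojlim M_\infty[\tau_n]=\overline M,$$
the last limit being taken for multiplication by $\tau_{n+1}/\tau_n$.
\end{lemma}
\begin{proof}
Since $\tau_{n+1}/\tau_n\in\m$, we have $(M^\circ)_\infty=0$, whence the first equality. The kernel of $\tau_n$ on $\overline M$ is finite, hence zero. Therefore $\overline M_\infty=\bigcup_n\tau_n^{-1}\overline M/\overline M$, and the other two equalities follow.
\end{proof}

\section{A general criterion using decomposition groups}\label{general}

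By class field theory $X=\Gal(L/K_\infty)$, where $L/k$ is Galois and every place splits completely in $L/K_\infty$. Since $\cG$ has $p$-cohomological dimension $1$, we may choose a section and write $\Gal(L/k)=X\rtimes\cG$. For each $v\mid p$ choose a decomposition group $D_v\subseteq\Gal(L/k)$. It maps isomorphically onto $\cG_v$. For $v\in S$, define $x_v\in X$ by
$$x_v\gamma^{p^{n_v}}\in D_v ,$$
and put $c_v=c_{n_v}$. Such elements go back to Iwasawa's description of the class groups of the layers (see \cite[Lemma 13.15]{Wa}). We abbreviate $\Sha=X/\tau$ and also write $x_v$ for the image of $x_v$ in $\Sha$. Set
$$\widetilde H=\Big(\Sha\oplus\bigoplus_{v\in S}\zp\,y_v\Big)\Big/\big\langle c_vy_v-x_v:v\in S\big\rangle .$$
This is an extension of $\bigoplus_{v\in S}\zp/c_v$ by $\Sha$.

\begin{prop}\label{pres}
If $\chi\neq1$, then $\tame{k}\cong\widetilde H$. If $\chi=1$, then $\tame{k}$ is isomorphic to the kernel of the map $\widetilde H\to\zp/c_0$ which kills $\Sha$ and sends every $y_v$ to $1$. In both cases $\wild{k}$ corresponds to $\Sha$.
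\end{prop}
\begin{proof}
Let $M=\qp/\zp(-j)$, and let $G$ be the Galois group of the maximal extension of $k$ unramified outside $p\infty$. Consider the pairs $(z,(m_v)_{v\mid p})$ in which $z:G\to M$ is a cocycle whose class is trivial at the real places, $m_v\in M$, and $z=\partial m_v$ on the decomposition group at $v$. Let $H^1_c$ be the group of these pairs modulo the pairs $(\partial m,(m)_v)$. Poitou--Tate duality (\cite[\S\S5.4, 5.7]{Ne}) identifies $\tame{k}$ with the Pontryagin dual of $H^1_c$. Under it, localization at $v$ is dual, up to sign, to the obvious map $H^0(k_v,M)\to H^1_c$. No $m_v$ is needed at a real place, because $\widehat H^0(\mathbb R,M)=0$ by (H).

Take such a pair. The restriction of $z$ to $K_\infty$ is a $\cG$-equivariant homomorphism which vanishes on the decomposition groups above $p\infty$. It is thus a homomorphism $f:\Sha\to M$, and $z$ factors through $X\rtimes\cG$. Now $H^1(\cG,M)=0$, since $\gamma-1$ is surjective on $M$. So we may normalize the pair by $z|_\cG=0$, and the remaining freedom is to add one element of $M^\cG$ to all the $m_v$. Then $z(xg)=f(x)$, and every $f$ defines a cocycle in this way.

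If $v\notin S$, then $H^0(D_v,M)=H^1(D_v,M)=0$, so $m_v$ exists and is unique. If $v\in S$, the prime-to-$p$ part of $D_v$ acts trivially on $M$, so $z$ and $\partial m_v$ both vanish on it. Evaluating at $x_v\gamma^{p^{n_v}}$, the condition on $m_v$ becomes $f(x_v)=c_vm_v$. Therefore
$$H^1_c=\Hom(\widetilde H,M)/M^\cG .$$
Here $M^\cG$ is zero if $\chi\neq1$ and is $M[c_0]$ if $\chi=1$. Dualizing gives the description of $\tame{k}$. The groups $H^0(k_v,M)$ generate the pairs with $f=0$, whose annihilator is $\Sha$.
\end{proof}

Let $L_i\subseteq L$ be the fixed field of $\tau X$. It is a finite extension of $K_\infty$ with group $\Sha$. Here is the criterion.

\begin{teo}\label{crit}
The following are equivalent.
\begin{enumerate}
\item[(i)] The inclusion $\iota_{k,i}$ splits.
\item[(ii)] There is $x\in\Sha$, with $x=0$ if $\chi\neq1$, such that $x_v\equiv(c_v/c_0)\,x\pmod{c_v\Sha}$ for all $v\in S$.
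\item[(iii)] There is a finite extension $F/k$ with $F\cap K_\infty=k$ and $FK_\infty=L_i$, such that every $p$-adic place $v$ of $k$ lies below a place $w$ of $F$ with $F_w=k_v$.
\end{enumerate}
\end{teo}
\begin{proof}
An extension of a direct sum of cyclic groups splits if and only if each generator has a lift of the same order. If $\chi\neq1$, Proposition \ref{pres} turns this into $x_v\in c_v\Sha$ for all $v\in S$, which is (ii).

If $\chi=1$, choose $v'$ with $n_{v'}$ minimal. The cokernel of $\iota_{k,i}$ is the direct sum of the cyclic groups generated by $c_0y_{v'}$ and by the $y_v-y_{v'}$ for $v\neq v'$. Their annihilators are generated by $c_{v'}/c_0$ and by the $c_v$. So (i) means that
$$x_{v'}\in(c_{v'}/c_0)\Sha\quad\text{and}\quad x_v-(c_v/c_{v'})x_{v'}\in c_v\Sha\ \text{ for all }v .$$
This follows at once from (ii), and it gives (ii) on writing $x_{v'}=(c_{v'}/c_0)x$.

The fields $F$ with $F\cap K_\infty=k$ and $FK_\infty=L_i$ correspond to the closed complements of $\Sha$ in $\Sha\rtimes\cG$, that is, to cocycles $\cG\to\Sha$. The image of $D_v$ likewise defines a class in $H^1(\cG_v,\Sha)$. A place $w$ as in (iii) exists if and only if the complement contains a conjugate of this image, that is, if and only if the global class restricts to the local one.

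Now $H^1(\cG_v,\Sha)$ is zero for $v\notin S$. For $v\in S$ it is $\Sha/c_v$, and the local class is $x_v$. The group $H^1(\cG,\Sha)$ is zero if $\chi\neq1$. If $\chi=1$ it is $\Sha/c_0$, and restriction to $\cG_v$ is multiplication by $c_v/c_0$. Hence (ii) and (iii) are equivalent.
\end{proof}

Except in one case, the criterion can be expressed in terms of the $\Psi_n$.

\begin{cor}\label{psicrit}
Suppose that $\chi\neq1$, or that some $p$-adic place of $k$ does not split in $k_1$. Then $\iota_{k,i}$ splits if and only if $\Psi_n\subseteq\tau X_{\Gamma_n}$ for every $n\in\{n_v:v\in S\}$.

In particular, if $s=0$ (for instance if the $p$-adic places are totally ramified in $K_\infty/K$), then $\iota_{k,i}$ splits if and only if $\Psi_0\subseteq c_0X_\Gamma$.
\end{cor}
\begin{proof}
If $\chi=1$, take $v'$ with $n_{v'}=0$ and choose the section so that $x_{v'}=0$. In both cases, condition (ii) above now says that
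\begin{equation}\label{xv}
x_v\in(\tau,c_v)X=(\tau,\omega_{n_v})X\quad\text{for all }v\in S .
\end{equation}
The group $(A'_{K_n})^\chi$ is the $\chi$-part of the quotient of $\Gal(L/K_n)^{ab}=X_{\Gamma_n}\times\Gamma_n$ by the $p$-adic decomposition groups. In both cases the factor $\Gamma_n$ dies in this $\chi$-part. The places outside $S$ contribute nothing more, since for them $H^1(\cG_v,X)=0$ and $D_v$ is conjugate to a subgroup of $\cG$. Hence
$$V_n=\omega_nX+\sum_{v\in S,\ n_v\leq n}\Lambda\,\frac{\omega_n}{\omega_{n_v}}\,x_v+\sum_{v\in S,\ n_v>n}\Lambda\,x_v .$$
So (\ref{xv}) implies $V_n\subseteq(\tau,\omega_n)X$ for all $n$. Conversely, this inclusion for $n=n_v$ gives (\ref{xv}) at $v$. For the last assertion, note that $s=0$ implies the hypothesis of the corollary, and that $\tau$ acts on $X_\Gamma$ as $-c_0$.
\end{proof}

\section{Conditions for the splitting along the cyclotomic tower}\label{tower}

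We start with an algebraic lemma. For the sequence (\ref{XYW}), the case $b=\infty$ of its second part is proved in \cite[Lemma 1.3]{LMN} under Gross's conjecture. The fact that $\omega_{n+1}/\omega_n$ eventually behaves like $p$ is classical (see \cite{GJ}).

\begin{lemma}\label{alg}
Let $0\to X\to Y\to W\to0$ be any exact sequence of finitely generated torsion $\Lambda$-modules in which $W$ is free over $\zp$ and $\omega_sW=0$. For $n\geq s$ and $b\in\mathbb N\cup\{\infty\}$ put
$$O_n(b)=\frac{\omega_nY+p^{n+b}X}{\omega_nX+p^{n+b}X}\qquad(p^\infty=0).$$
\begin{enumerate}
\item[(1)] Let $c\in p\zp$ have finite valuation $n+b$. The sequence stays exact modulo $\omega_n-c$, and the order of its class as an extension of $\zp$-modules is then the exponent of $O_n(b)$.
\item[(2)] There is $N\geq s$ such that $\omega_{n+1}/\omega_n$ induces an isomorphism $O_n(b)\cong O_{n+1}(b)$ for all $n\geq N$ and all $b$. If $X$ is free of rank $\lambda$ over $\zp$, any $N\geq s$ with $p^N(p-1)>\lambda$ has this property.
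\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $W$ the element $\omega_n-c$ acts as $-c$, which gives exactness. The class lies in
$$\mathrm{Ext}^1_{\zp}\big(W/c,\,X/(\omega_n-c)\big)=\Hom\big(W,\,X/(\omega_n,c)\big).$$
It sends the image of $y\in Y$ to the class of $cy$, which is that of $\omega_ny$. The image of this homomorphism is $O_n(b)$.

(2) Choose $N\geq s$ such that $p^NX$ is free over $\zp$, of rank $\lambda$ say, $p^N(p-1)>\lambda$, and $X^\circ\cap\m^{N-s}X=0$. All large $N$ qualify, and if $X$ is free only the second condition matters. Let $f$ be the characteristic polynomial of $T$ on $p^NX$. It is distinguished of degree $\lambda$.

Let $n\geq N$ and $\nu=\omega_{n+1}/\omega_n$. Then $\nu\in T^{p^n(p-1)}+p\Lambda^\times$ and $T^{p^n(p-1)}\in(f,pT)$. Therefore
\begin{equation}\label{nu1}
\nu\text{ acts on }p^NX\text{ as }p\text{ times a unit of }\Lambda .
\end{equation}
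The kernel of $\nu$ on $X$ is killed by the coprime elements $\nu$ and $p^Nf$, so it lies in $X^\circ$. As $\omega_nY=(\omega_n/\omega_s)\,\omega_sY\subseteq\m^{n-s}X$, we conclude that
\begin{equation}\label{nu2}
\nu\text{ is injective on }\omega_nY+p^nX .
\end{equation}
By (\ref{nu1}) and (\ref{nu2}), $\nu$ maps the numerator and the denominator of $O_n(b)$ bijectively onto those of $O_{n+1}(b)$.
\end{proof}

We apply the lemma to (\ref{XYW}), and we fix $N$ as in its proof, with $N\geq1$ if $p=2$. By Proposition \ref{codescent}, $O_n(b)$ is the image of $\Psi_n$ in $X_{\Gamma_n}/p^{n+b}$. In particular $\Psi_n\cong\Psi_\infty$ for $n\geq N$. Define the \emph{threshold}
$$r=\inf\{m\in\mathbb N:\Psi_N\not\subseteq p^{N+e+m}X_{\Gamma_N}\}\in\mathbb N\cup\{\infty\}.$$
Like $N$, it depends on $i$ only through its class modulo $d$.

\begin{teo}\label{threshold}
Let $i\geq2$ run through a class modulo $d$, and let $n\geq N$.
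\begin{enumerate}
\item[(1)] The inclusion $\iota_{k_n,i}$ splits if and only if $v_p(i-1)<r$.
\item[(2)] We have $r=\infty$ if and only if $\Psi_\infty=0$.
\item[(3)] The order of the extension class defined by $\iota_{k_n,i}$ does not depend on $n$. Its supremum over $i$ is the exponent of $\Psi_\infty$. This supremum is finite if and only if the $\chi$-part of Gross's conjecture holds for all the layers of $K_\infty$.
\end{enumerate}
\end{teo}
\begin{proof}
By (\ref{val}), Proposition \ref{codescent} and Lemma \ref{alg}, the order of the class is the exponent of $O_N(e+v_p(j))$. This gives (1) and the independence of $n$. The valuation $v_p(j)$ is unbounded on the class of $i$, and $\bigcap_mp^mX_{\Gamma_N}=0$. This gives (2) and the value of the supremum. Finally $\Psi_n\cong\Psi_\infty$ has finite index in the finitely generated $\zp$-module $X_{\Gamma_n}$ for every $n\geq N$. So $\Psi_\infty$ has finite exponent if and only if all the $X_{\Gamma_n}$ are finite.
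\end{proof}

We can now remove hypothesis (c) from \cite[Theorem 3.8]{CM} and say exactly what (b) means. Under (c), the implication (i)$\Rightarrow$(ii) below is \cite[Corollary 3.6]{CM}.

\begin{teo}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Psi(K_\infty)(i-1)^\Delta=0$.
\item[(ii)] The inclusion $\varinjlim\iota_{k_n,i}$ splits over $\Lambda$.
\item[(iii)] The inclusion $\varprojlim\iota_{k_n,i}$ splits over $\zp[\![\Gamma_m]\!]$ for some $m$.
\item[(iv)] The inclusion $\iota_{k_n,i'}$ splits for all $n\geq N$ and all $i'\geq2$ with $i'\equiv i\pmod d$.
\item[(v)] For each such $i'$, the inclusion $\iota_{k_n,i'}$ splits for infinitely many $n$.
\end{enumerate}
If these conditions and (a) hold, then $\iota_{k,i}$ splits.
\end{teo}
\begin{proof}
Theorem \ref{threshold} shows that (i), (iv) and (v) are equivalent. For $m\geq s$, the equality $\Psi_m=0$ means $\omega_mY=\omega_mX$, that is, $Y=X+Y^{\Gamma_m}$. As $W$ is free over $\zp$ with trivial action of $\Gamma_m$, this says that (\ref{XYW}) splits over $\zp[\![\Gamma_m]\!]$. So (i) and (iii) are equivalent.

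We have $Y^\circ=X^\circ$, so that $0\to\overline X\to\overline Y\to W\to0$ is exact. By Lemma \ref{adjoint}, (ii) holds if and only if this sequence splits over $\Lambda$. In other words, (ii) asks for a submodule $Z\subseteq Y$ with $X+Z=Y$ and $X\cap Z=X^\circ$.

Given such a $Z$, we have $\omega_sZ\subseteq X^\circ$. Hence $\omega_mZ=0$ for large $m$, and (i) follows. Conversely, assume (i). Then $X_{\Gamma_N}$ embeds in $A'_{K_N}$ and is finite. So $X^{\Gamma_N}$ is finite, and $Z=Y^{\Gamma_N}+X^\circ$ has the required properties.

Finally, by Lemma \ref{adjoint}, (a) says that $Y/\tau\to\overline Y/\tau$ has a section. By (ii), $\overline Y/\tau\to W/\tau$ has one too. Hence so does $Y/\tau\to W/\tau$.
\end{proof}

Greenberg's conjecture implies (b) for totally real $k$ and odd $i$ (\cite[Remarks 3.9]{CM}). For its relation with $\Psi$ and with capitulation, see \cite{LMN} and \cite{Ja}. If the field is allowed to vary, there is a converse, and a single twist is enough.

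\begin{teo}\label{green}
Fix a prime $p$ and an odd integer $i\geq3$. The following are equivalent.
\begin{enumerate}
\item[(i)] Greenberg's conjecture at $p$ holds for every totally real field.
\item[(ii)] For every totally real field $k$, the inclusion $\iota_{k_n,i}$ splits for all large $n$.
\end{enumerate}
\end{teo}
\begin{proof}
Let $k$ be totally real and let $K^+$ be the maximal totally real subfield of $K$. The character $\chi$ is even, so $X$ is a direct summand of $X'_{K^+_\infty}$. Under (i) it is finite. Then $\Psi_\infty=0$, and (ii) follows from Theorem \ref{equiv}.

Assume (ii). Since $[K^+:k]$ is prime to $p$, it is enough to treat the case $k=K^+$. Then $\chi=1$ for $k$ and for all its totally real extensions. We have $X=X'_{k_\infty}=\Gal(L^+/k_\infty)$ with $L^+$ totally real, and $\Gal(L^+/k)=X\rtimes\Gamma$.

For $n\geq s$ and a $p$-adic place $w$ of $L^+$, let $\sigma_w$ be the element of its decomposition group that lies above $\gamma^{p^n}$. The $\sigma_w$ topologically generate the kernel of $\Gal(L^+/k_n)\to A'_{k_n}$; the commutators are accounted for because $\sigma_wx\sigma_w^{-1}x^{-1}=\omega_nx$ for $x\in X$. So $V_n$ is topologically generated by the elements $\sigma_w\sigma_{w'}^{-1}$.

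Let $U\subseteq\m X$ be an open submodule, and let $F$ be the fixed field of $U\rtimes\Gamma$. It is a totally real number field with $F\cap k_\infty=k$, and restriction $X'_{F_\infty}\to X$ has image $U$. For large $n$, the description just given shows that this map sends the module $V_n$ of $F$ onto the module $V_n$ of $k$.

Take a large $n\geq N$ such that $\iota_{F_n,i}$ splits. Lemma \ref{alg}(1), applied to $F$, then gives
$$V_n\subseteq\omega_nU+p^nU\subseteq\m V_n+p^nU .$$
By Nakayama's lemma $V_n\subseteq p^nU$. By (\ref{nu1}) and (\ref{nu2}), $\omega_n/\omega_N$ is injective on $V_N+p^NX$, and it maps $V_N$ onto $V_n$ and $p^NU$ onto $p^nU$. Thus $V_N\subseteq U$. Since $N$ does not depend on $U$, we get $V_N=0$. So $X$ embeds in $A'_{k_N}$ and is finite.
\end{proof}

\section{The remaining case for $p=2$}\label{two}

When (H) fails, $j$ is odd, and the existence of a threshold takes the following form.

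\begin{prop}
Let $p=2$ and $\sqrt{-1}\notin k_\infty$. There is $N$ such that $\iota_{k_n,i}$ splits either for all pairs $(n,i)$ with $n\geq N$ and $i$ even, or for none of them.
\end{prop}
\begin{proof}
Let $\langle\kappa\rangle$ be the projection of $\kappa$ to $1+4\Z_2$, and take $u=\langle\kappa\rangle(\gamma)$. For even $i$ we have $\kappa^i=\langle\kappa\rangle^i$. Let $\pi:Y\to P$ be the inverse limit of the localization maps
$$H^2(o'_{k_n},\Z_2(\langle\kappa\rangle))\to\bigoplus_{v\mid2\infty}H^2(k_{n,v},\Z_2(\langle\kappa\rangle)).$$
In this proof $X$ and $W$ denote the kernel and the image of $\pi$.

By local duality, $P$ has one factor $\Z_2$ or $\Z/2$ for each dyadic place of $k_\infty$, and one factor $\Lambda/2$ for each real place of $k$. By Poitou--Tate duality, $P/W\cong\Z/2$ and each factor maps onto $P/W$. As in Proposition \ref{codescent}, the wild kernel of $k_n$ is the kernel of
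$$H_n=Y/\tau_nY\longrightarrow C_n=W/\tau_nP .$$
We take $n$ so large that $\Gamma_n$ acts trivially on the dyadic factors. Let $P_t$ be the $\Z_2$-torsion submodule of $P$.

Suppose first that $P_t=0$. Then $H_n\to C_n$ factors through $W/c_nW\to W/c_nP$. The kernel of this last map is nonzero, and it is contained in $2(W/c_nW)$ because $4\mid c_n$. So it is not a direct summand, and $H_n\to C_n$ has no section.

Suppose now that $P_t\neq0$. Put $X^+=\pi^{-1}(P_t)$ and $P_f=P/P_t$, so that $Y/X^+=P_f$. The map $C_n\to P_f/c_n$ splits, since $c_nC_n=0$. Its kernel $C_n^t$ is the image of $X^+$ and is killed by $2$. Hence $H_n\to C_n$ has a section if and only if
\begin{itemize}
\item[($\alpha$)] $H_n\to P_f/c_n$ has a section, and
\item[($\beta$)] every element of $C_n^t$ lifts to $H_n[2]$.
\end{itemize}
By Lemma \ref{alg} for $0\to X^+\to Y\to P_f\to0$, condition ($\alpha$) is independent of the large integer $n$ and of the odd integer $j$.

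If $2X^+=2X$, then $X^+=X+X^+[2]$ and ($\beta$) always holds. Otherwise choose $y\in X^+$ with $2y\notin2X$. Condition ($\beta$) gives $y'\in Y$ with $\pi(y')\in\tau_nP$ and $2(y-y')\in\tau_nY$. As $\tau_n\in\m^{n+1}$ and $\m P\subseteq W$, we have $y'\in X+\m^nY$. Thus $2y\in2X+\m^nY$. This is false for all large $n$, independently of $j$, because $2X$ is closed in $Y$.
\end{proof}

\section{Fields with a prescribed threshold}\label{realsec}

From now on $p$ is odd. We construct a family of fields for which the part of $X$ that matters is free of rank one over $\zp[\mu_p]$, and we show that the eigenvalue of $\gamma$ on it is equidistributed in a disc.

Three ideas come from elsewhere. Twists by characters of order $p$ are encoded in a measure on an infinite product of cyclic groups, as in the horizontal $p$-adic $L$-functions of Kriz and Nordentoft \cite{KN}. Iterated differences over twists are controlled by Chebotarev's theorem, in the spirit of Smith \cite{Sm}. The monotonicity of the bias of a multilinear form, reproved below, can be found in \cite{Lo}.

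Let $E\subset\qp$ be a quadratic field, and let $\langle\cdot\rangle:\qp^\times\to1+p\zp$ be the projection which kills $p$ and $\mu_{p-1}$. By class field theory, $\Psi(E)$ is the quotient of $\ker(\bigoplus_{v\mid p}\Gamma\to\Gamma)$ by the closure of the local symbols of the $p$-units. That is,
\begin{equation}\label{gold}
\Psi(E)\cong(1+p\zp)\big/\,\overline{\{\langle x\rangle:x\in(o'_E)^\times\}} .
\end{equation}
The following lemma is an instance of Gold's criterion \cite{Go}.

\begin{lemma}\label{base}
Let $E=\Q(\sqrt{1-4p})$. Then $p$ splits in $E$ and does not divide its class number, and $X'_{E_\infty}=0$.
\end{lemma}
\begin{proof}
The element $\varpi=(1+\sqrt{1-4p})/2$ has norm $p$ and trace $1$, so $p$ splits. A reduced form $(a,b,c)$ of the discriminant of $E$ has $a^2<4p/3$, $b$ odd and $-a<b\leq a$. So the class number is less than $2p/3+\sqrt{p/3}\leq p$.

Embed $E$ in $\qp$ so that $\overline\varpi$ is a uniformizer. Then $\varpi=1-\overline\varpi$ generates $1+p\zp$, and $\Psi(E)=0$ by (\ref{gold}). Hence $(X'_{E_\infty})_\Gamma=0$, and Nakayama's lemma applies.
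\end{proof}

We keep this field $E$, and we let $\epsilon$ be its quadratic character. For a prime $\ell\equiv1\pmod p$, let $F(\ell)$ be the subfield of degree $p$ of $\Q(\mu_\ell)$, and fix an isomorphism $\phi_\ell:\Gal(F(\ell)/\Q)\to\fp$. We only use primes $\ell$ that are inert in $E$. By Chebotarev's theorem we can fix one of them, $\ell_0$, such that $p$ is inert in $F(\ell_0)$. Let $\sigma\in\Gal(F(\ell_0)/\Q)$ be the Frobenius of $p$. Let $\mathcal Q=\{\ell_1,\ell_2,\dots\}$ be the infinite set of those $\ell$ for which $p$ splits in $F(\ell)$.

For a finite set $Q\subset\mathcal Q$, let $F(Q)$ be the compositum of $F(\ell_0)$ and the $F(\ell)$ with $\ell\in Q$. Put
$$B_Q=\prod_{\ell\in Q}\Gal(F(\ell)/\Q),\qquad H_Q=\Gal(F(Q)/\Q)=\langle\sigma\rangle\times B_Q,\qquad\Omega_Q=\zp[\![\Gamma\times H_Q]\!].$$
Let $\Sigma=\Sigma_Q$ consist of $\infty$, $p$, $\ell_0$, the primes of $Q$ and the primes ramified in $E$. Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. For an $\Omega_Q$-module $J$, let $J^\sharp$ be the Galois module $J(1)\otimes\epsilon$, where $g\in G_\Sigma$ acts on $J$ through the image of $g^{-1}$ in $\Gamma\times H_Q$. Finally, for $F\subseteq F(Q)$ put $Y_F=\varprojlim H^2(o'_{EF_n},\zp(1))^\epsilon$.

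\begin{lemma}\label{complex}
There is $\alpha_Q\in\zp[H_Q]$ such that the cohomology $H^*(G_\Sigma,J^\sharp)$, for finitely generated $\Omega_Q$-modules $J$, is computed, together with its connecting maps, by the complex
$$J\xrightarrow{\ \gamma-\alpha_Q\ }J\qquad\text{(in degrees $1$ and $2$).}$$
For $F\subseteq F(Q)$, the module $Y_F$ is free of rank one over $\zp[\Gal(F/\Q)]$, and $\gamma$ acts on it as $\alpha_Q$. The $\alpha_Q$ are compatible as $Q$ grows, and $\alpha_Q\equiv1\pmod{\sigma-1}$.
\end{lemma}
\begin{proof}
No finite prime of $\Sigma$ other than $p$ splits in $E$. As $[F_n:\Q]$ is odd, the primes above them do not split in $EF_n/F_n$. By the localization sequence, inverting them does not change the $\epsilon$-part of $H^2(o'_{EF_n},\zp(1))$. Shapiro's lemma then gives
\begin{equation}\label{shapiro}
Y_F=H^2\big(G_\Sigma,\zp[\![\Gamma\times\Gal(F/\Q)]\!]^\sharp\big).
\end{equation}
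By (\ref{kummer}) and Lemma \ref{base}, $Y_\Q=\Lambda/T$. Since $H^2$ is right exact, $H^2(G_\Sigma,\fp^\sharp)$ has dimension $1$. The Galois module $\fp^\sharp$ is even and nontrivial. So $H^0(G_\Sigma,\fp^\sharp)=0$, and the Euler characteristic formula shows that $H^1(G_\Sigma,\fp^\sharp)$ has dimension $1$.

We use the perfectness and base change theorem for Galois cohomology (\cite[Proposition 1.6.5]{FK}; see also \cite[Chapter 4]{Ne}). It provides a bounded complex $C$ of finite free $\Omega_Q$-modules with $R\Gamma(G_\Sigma,J^\sharp)\simeq C\otimes J$, naturally in $J$. As $\Omega_Q$ is local, we may take $C$ minimal. By the dimensions just found, $C$ is then $\Omega_Q\xrightarrow{f}\Omega_Q$ in degrees $1$ and $2$. The image of $f$ in $\Lambda$ generates $(T)$, because $Y_\Q=\Lambda/T$. By Weierstrass preparation over $\zp[H_Q]$, the element $f$ is a unit times $\gamma-\alpha_Q$ for some $\alpha_Q\in\zp[H_Q]$.

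The description of $Y_F$ now follows from (\ref{shapiro}). It determines the image of $\alpha_Q$ in $\zp[\Gal(F/\Q)]$, whence the compatibility. By (\ref{kummer}), $Y_{F(Q)}$ has a quotient $\zp[B_Q]$ on which $\gamma$ and $\sigma$ act trivially. This gives the congruence.
\end{proof}

Let $\zeta$ be a primitive $p$-th root of unity, $\cO=\zp[\zeta]$ and $\pi=\zeta-1$. Under $\sigma\mapsto\zeta$, the element $\alpha_Q$ becomes $1+\pi\theta_Q$ with $\theta_Q\in\cO[B_Q]$. The $\theta_Q$ define an $\cO$-valued measure $\theta$ on $B=\varprojlim B_Q$. Let $\bar\theta$ be its reduction modulo $\pi$. The arithmetic input for equidistribution is the following non-degeneracy of $\bar\theta$.

\begin{lemma}\label{moment}
For every finite $Q\subset\mathcal Q$ and every nonzero function $\varphi:B_Q\to\fp$, there is $\ell\in\mathcal Q\setminus Q$ such that $\int_B\varphi\,\phi_\ell\,d\bar\theta\neq0$.
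\end{lemma}
\begin{proof}
\emph{Step 1: the integrals as cup products.} Let $R=(\cO/\pi^2)[B_Q]$. It is a local $\fp$-algebra, since $p\geq3$. Let $\Theta:\Omega_Q\to R$ be the identity on $B_Q$ and send $\sigma$ to $\zeta$ and $\gamma$ to $1+\pi\theta_Q$. It kills $\gamma-\alpha_Q$. Put $M=R^\sharp$. By Lemma \ref{complex}, $H^1(G_\Sigma,M)$ and $H^2(G_\Sigma,M)$ are both identified with $R$. Let $x$ be a cocycle whose class generates $H^1(G_\Sigma,M)$. Its image in $H^1(G_\Sigma,\fp^\sharp)$ is not zero.

Let $Q'\supseteq Q$ and $\xi\in\Hom(\Gamma\times H_{Q'},\fp)$. The character $g\mapsto\Theta(g)(1+\delta\xi(g))$ makes $R[\delta]/(\delta^2)$ into an $\Omega_{Q'}$-module, which is an extension of $R$ by $R$. On it $\gamma-\alpha_{Q'}$ acts as $\delta D(\xi)$ for some $D(\xi)\in R$. By Lemma \ref{complex}, the connecting map $H^1\to H^2$ of this extension is multiplication by $D(\xi)$. It is also the cup product with $\xi$, up to a sign independent of $\xi$.

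Let $\eta$ be trivial on $H_{Q'}$, with $\eta(\gamma)=1$. Then $D(\eta)=1+\pi\theta_Q$, so that $x\cup\eta$ generates $H^2(G_\Sigma,M)$. For $Q'=Q\cup\{\ell\}$ we find $D(\phi_\ell)=-\pi a_\ell$, where
$$a_\ell=\sum_{b\in B_Q}\Big(\int_B\mathbf 1_b\,\phi_\ell\,d\bar\theta\Big)\,b\ \in\fp[B_Q].$$
Therefore
\begin{equation}\label{cup}
x\cup\phi_\ell=-\pi a_\ell\,(x\cup\eta)\quad\text{in }H^2(G_{\Sigma\cup\{\ell\}},M).
\end{equation}

\emph{Step 2: reduction to a local invariant.} By local duality, $H^2(\Q_q,M)$ is the module of coinvariants of $M(-1)$ under the decomposition group at $q$. It vanishes if $q$ does not split in $E$. For $q=p$ it is killed by $\pi$, because $\sigma$ lies in the decomposition group. Hence the subgroup $\pi R\,(x\cup\eta)\cong\fp[B_Q]$ is contained in $\Sha^2(G_\Sigma,M)$.

Let $M'=\Hom(M,\mu_p)$. The Poitou--Tate pairing $\Sha^1(G_\Sigma,M')\times\Sha^2(G_\Sigma,M)\to\fp$ is perfect. So there is a cocycle $z$, with nonzero class in $\Sha^1(G_\Sigma,M')$, such that
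\begin{equation}\label{z}
\langle z,\pi b\,(x\cup\eta)\rangle=-\varphi(b)\quad\text{for all }b\in B_Q .
\end{equation}

We recall Tate's formula for the pairing (\cite[Chapter I, \S4]{Mi}). Let $y$ be a locally trivial $2$-cocycle. Write $z=\partial m_v$ locally at each $v\in\Sigma$, and write $z\cup y=\partial h$ with $h$ a $2$-cochain of $G_\Sigma$ with values in $\mu_p$. Then
$$\langle z,y\rangle=\sum_{v\in\Sigma}\mathrm{inv}_v(m_v\cup y-h).$$
If $\ell\notin\Sigma$ is inert in $E$, its Frobenius acts as $-1$ on the composition factors of $M'$, so $z$ is also a coboundary $\partial m_\ell$ at $\ell$. Adding $\ell$ to $\Sigma$ does not change $\langle z,y\rangle$, since the new term is the invariant of an unramified $2$-cocycle with values in $\mu_p$.

The class of $z\cup x$ in $H^2(G_\Sigma,\mu_p)$ is locally trivial. It is therefore zero, because $\Z$ is principal. Write $z\cup x=\partial w$. For $y=x\cup\phi_\ell$ we can then take $h=w\cup\phi_\ell$.

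Let $\mathcal K$ be the field generated by $\mu_p$ and the $p$-th roots of the finite primes of $\Sigma$. Suppose that $\ell\notin\Sigma$ is inert in $E$ and splits completely in $\mathcal K$. Then $\phi_\ell$ is locally trivial at every place of $\Sigma$, and in particular $\ell\in\mathcal Q$. By (\ref{cup}) and (\ref{z}),
$$\int_B\varphi\,\phi_\ell\,d\bar\theta=\langle z,x\cup\phi_\ell\rangle=\mathrm{inv}_\ell(t_\ell\cup\phi_\ell),\qquad t_\ell=m_\ell\cup x-w .$$
Here $t_\ell$ is an unramified homomorphism from the decomposition group at $\ell$ to $\mu_p$. Since $\phi_\ell$ is ramified at $\ell$, the invariant is nonzero as soon as $t_\ell\neq0$.

\emph{Step 3: the choice of $\ell$.} Let $U\subseteq G_\Sigma$ be the subgroup which acts trivially on $M$ and on $\mu_p$. The quotient $G_\Sigma/U$ is abelian, and one of its elements acts as $-1$ on $M$ and on $M'$. So restriction to $U$ is injective on $H^1$ for $M'$ and for the quotients of $M$. In particular $z(U)\neq0$.

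The Galois submodule $x(U)$ of $M$ is an ideal of $R$, since $\Theta(H_Q)$ spans $R$. It is nonzero modulo the maximal ideal, so $x(U)=M$. The modules $M$ and $M'$ have no composition factor in common, so $(x,z)(U)=M\oplus z(U)$. We can thus choose $g_1,g_2\in U$ with $x(g_1)=0$ and $z(g_1)\cdot x(g_2)\neq0$, where $\mu_p$ is written additively.

The equation $\partial w=z\cup x$ reads
$$w(gg')=w(g)+g\,w(g')-z(g)\cdot g\,x(g').$$
Let $U_1$ be the kernel of $(x,z)$ on $U$. The equation shows that $w$ is a $G_\Sigma$-equivariant homomorphism on $U_1$. Its kernel $U_2$ is open and normal in $G_\Sigma$, and $x$, $z$ and $w$ factor through $G_\Sigma/U_2$. The commutator $\rho=g_1g_2g_1^{-1}g_2^{-1}$ lies in $U_1$ and is trivial on $\mathcal K$. It satisfies
$$w(\rho)=w(g_1g_2)-w(g_2g_1)=-z(g_1)\cdot x(g_2)\neq0 .$$

Choose $g_0\in G_\Sigma$ which is nontrivial on $E$, is trivial on $\mu_p$, and generates a pro-$2$ group. The field $\mathcal K$ is a $p$-extension of $\Q(\mu_p)$, and the fixed field of $U_2$ is a $p$-extension of $E(\mu_p)$. Hence $g_0$ is trivial on $\mathcal K$ and $g_0^2\in U_2$. For $g=g_0\rho$ we get
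$$g^2=g_0^2\,(g_0^{-1}\rho g_0)\,\rho\in U_1,\qquad w(g^2)=2w(\rho)\neq0 .$$
By Chebotarev's theorem, there is a place above some prime $\ell\notin\Sigma$ whose Frobenius agrees with $g$ on $\mathcal K$ and modulo $U_2$. This $\ell$ is inert in $E$ and splits completely in $\mathcal K$. On the square of the Frobenius, $t_\ell$ takes the value $m_\ell\cdot x(g^2)-w(g^2)=-2w(\rho)\neq0$.
\end{proof}

Let $\Phi_m\subset\Hom(B,\fp)$ be the span of $\phi_{\ell_1},\dots,\phi_{\ell_m}$. For $\phi\in\Phi_m$ put $\widehat\theta(\phi)=\int_B\zeta^{\phi}\,d\theta$. This lies in $\widehat\theta(0)+\pi\cO$.

\begin{prop}\label{equi}
As $m\to\infty$, the values $\widehat\theta(\phi)$ for $\phi\in\Phi_m$ become equidistributed in $\widehat\theta(0)+\pi\cO$ for the Haar measure.
\end{prop}
\begin{proof}
We write $\mathbb E$ for averages. Let $\mathbf e:\cO\to\mathbb C^\times$ be a continuous character which is nontrivial on $\pi\cO$. By Weyl's criterion, we must show that $\mathbb E_{\phi\in\Phi_m}\mathbf e(\widehat\theta(\phi))$ tends to $0$.

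Let $t\geq1$ be the largest integer such that $\mathbf e$ is nontrivial on $\pi^t\cO$. The $t$-fold difference of $\widehat\theta$ at $\phi$, in the directions $\xi_1,\dots,\xi_t$, is
$$\int_B\zeta^\phi\prod_{a=1}^t(\zeta^{\xi_a}-1)\,d\theta\equiv\pi^tI(\xi_1,\dots,\xi_t)\pmod{\pi^{t+1}},\qquad I(\xi_1,\dots,\xi_t)=\int_B\xi_1\cdots\xi_t\,d\bar\theta .$$
The form $I$ is multilinear over $\fp$. For finite subspaces $\Xi_1,\dots,\Xi_t$ of $\Hom(B,\fp)$ put
$$\beta(\Xi_1,\dots,\Xi_t)=\mathbb E_{\xi_a\in\Xi_a}\,\mathbf e\big(\pi^tI(\xi_1,\dots,\xi_t)\big).$$
Applying the Cauchy--Schwarz inequality $t$ times gives
$$\big|\mathbb E_{\phi\in\Phi_m}\mathbf e(\widehat\theta(\phi))\big|^{2^t}\leq\beta(\Phi_m,\dots,\Phi_m).$$

If we average first over $\xi_a$, we see that $\beta$ is the probability, over the other variables, that the resulting linear form vanishes on $\Xi_a$. So $\beta$ does not decrease when any one of the $\Xi_a$ is replaced by a subspace.

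Fix $m'$. There are only finitely many $\fp$-valued functions on $B_{\{\ell_1,\dots,\ell_{m'}\}}$. By Lemma \ref{moment}, the following therefore holds for all large $m$: if $\xi_1,\dots,\xi_{t-1}\in\Phi_{m'}$ and the function $\xi_1\cdots\xi_{t-1}$ is not zero, then $I(\xi_1,\dots,\xi_{t-1},\cdot)$ is not zero on $\Phi_m$. (For $t=1$ the product is the constant $1$.) The product is nonzero when the $\xi_a$ are linearly independent, and they are dependent with probability at most $p^{t-1-m'}$. Hence, for large $m$,
$$\beta(\Phi_m,\dots,\Phi_m)\leq\beta(\Phi_{m'},\dots,\Phi_{m'},\Phi_m)\leq p^{t-1-m'} .$$
Since $m'$ is arbitrary, the proposition follows.
\end{proof}

We come to the main result of this section. The fields in it contain $\mu_p$, so that $d=1$ and one threshold governs all the twists.

\begin{teo}\label{real}
Let $p$ be an odd prime and $r\in\mathbb N$. There are infinitely many abelian fields $k\supset\mu_p$ of degree $2p(p-1)$ such that:
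\begin{enumerate}
\item[(1)] the $p$-adic places are totally ramified in $k_\infty/k$, and $\Psi(k_n)\cong\Psi(k_\infty)\cong\Z/p$ for all $n$;
\item[(2)] for all $n\geq0$ and $i\geq2$, the inclusion $\iota_{k_n,i}$ splits if and only if $n\geq1$ and $v_p(i-1)<r$.
\end{enumerate}
For even $i$, (2) also holds for the maximal real subfield of $k$.
\end{teo}
\begin{proof}
For $\phi\in\bigcup_m\Phi_m$, let $\psi$ be the character of $\langle\sigma\rangle\times B$ which sends $\sigma$ to $\zeta$ and equals $\zeta^\phi$ on $B$. It cuts out a cyclic field $F$ of degree $p$ in which $p$ is inert, and distinct $\phi$ give distinct fields. Put $H=\Gal(F/\Q)$ and $k=EF(\mu_p)$. Then $k$ has two $p$-adic places, both totally ramified in $k_\infty$. So $s=0$, $e=1$, and $W$ has rank one.

Decompose (\ref{XYW}) under $\Gal(k/F)$, which has order $2(p-1)$. The module $W$ lies in the $\epsilon$-part, so the other parts contribute nothing to the groups $O_n(b)$ of Lemma \ref{alg}. By Lemma \ref{complex}, $Y^\epsilon=Y_F\cong\zp[H]$, and $X^\epsilon$ corresponds to the augmentation ideal. The character $\psi$ identifies
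$$X^\epsilon=\pi\cO,\qquad\omega_nY^\epsilon=(\alpha^{p^n}-1)\cO,\qquad\omega_nX^\epsilon=(\alpha^{p^n}-1)\pi\cO,\qquad\text{where }\alpha=1+\pi\widehat\theta(\phi).$$
If $\alpha$ is not a root of unity, every $\Psi(k_n)$ is therefore of order $p$. The transition maps are surjective, so (1) holds. By Lemma \ref{alg}(1) and (\ref{val}), $\iota_{k_n,i}$ splits if and only if
\begin{equation}\label{ineq}
v_\pi(\alpha^{p^n}-1)>(p-1)\big(n+1+v_p(j)\big).
\end{equation}

Write $1+\pi\widehat\theta(0)\equiv\zeta^a\pmod{\pi^2}$. By Proposition \ref{equi}, $\zeta^{-a}\alpha$ is equidistributed in $1+\pi^2\cO$. Since $(p-1)(r+1)\geq2$, infinitely many $\phi$ satisfy
$$v_\pi(\zeta^{-a}\alpha-1)=(p-1)(r+1).$$
For these $\phi$ and for $n\geq1$ we have $v_\pi(\alpha^{p^n}-1)=(p-1)(n+1+r)$. So $\alpha$ is not a root of unity, and (\ref{ineq}) becomes $v_p(j)<r$.

It remains to treat $n=0$. The group $A=((A'_{EF})^\epsilon)_H$ corresponds to an unramified extension of $EF$. This extension is Galois over $\Q$, and it is abelian over $E$ because $H$ is cyclic. Its group over $E$ is $A\times H$, the two factors being the minus and plus parts for $\Gal(E/\Q)$. A prime that ramifies in $EF/E$ is inert in $E/\Q$. Its inertia group is thus stable under $\Gal(E/\Q)$ and maps isomorphically to $H$, so it is the factor $H$. Hence $A$ is a quotient of the class group of $E$, and $A=0$ by Lemma \ref{base}. It follows that $(A'_{EF})^\epsilon=0$. Then $\omega_0Y^\epsilon=X^\epsilon$, so $v_\pi(\alpha-1)=1$ and (\ref{ineq}) fails for $n=0$.

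For the maximal real subfield of $k$ and even $i$, the sequence (\ref{XYW}) is the minus part of the one for $k$. It contains the $\epsilon$-part, so the same computation applies.
\end{proof}

\begin{remark}
Given $p$ and $i$, choose $r>v_p(i-1)$ and take $k_1$ as the base field. Then the inclusion splits in every layer, although (b) fails. So the quantifier over $i'$ in Theorem \ref{equiv} cannot be replaced by any fixed finite set of twists. Theorem \ref{real} also shows that one cannot always take $N=s$ in Theorem \ref{threshold}, even when the groups $\Psi_n$ are constant from $n=s$ on.
\end{remark}

\section{Examples}

In the first two examples $p=3$, $i$ is even, and $k=\Q(\sqrt\delta)$ with $\delta\equiv-3\pmod9$, as in \cite[Section 6]{CM}. Then $3$ splits in $k'=\Q(\sqrt{-3\delta})$. We have $X=X'_{k'_\infty}$, $\Psi_0=\Psi(k')$, $s=0$ and $e=1$, and $W$ has rank one.

\begin{example}
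Let $k=\Q(\sqrt{2913})$, so that $k'=\Q(\sqrt{-971})$. A count of reduced forms shows that $k'$ has class number $15$. The element $\varpi=(1+\sqrt{-971})/2$ has norm $3^5$, and it generates the fifth power of a non-principal prime above $3$. So $A'_{k'}\cong\Z/3$, and the $3$-units are generated by $-1$, $3$ and $\varpi=1-\overline\varpi$. By (\ref{gold}), $\Psi_0\cong\Z/3^4$. Hence $\#X_\Gamma=3^5$.

Siegel's formula (see \cite{Za}) gives
$$\zeta_k(-1)=\frac1{30}\sum_{m=0}^{26}\sigma_1(728-m^2-m)=\frac{26370}{30}=3\cdot293 .$$
The odd part of the Birch--Tate formula $\#K_2(o_k)=24\,\zeta_k(-1)$ holds by \cite{MW}. So $\#K_2(o_k)\{3\}=9$, and $\#X/\tau=3$ for $i=2$.

Thus $X$ is cyclic. It has no nonzero finite submodule (\cite[Proposition 2.3]{CM}), so $X=\Lambda/(f(T))$. For $i=2$ we have $v_3(f(c_0))=v_3(c_0)=1$, while $v_3(f(0))=5$. So $f'(0)$ is a unit and $X\cong\Z_3$. We may therefore take $N=0$, and $\Psi_0=3X_\Gamma$ gives $r=1$.

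We conclude that, for all $n\geq0$ and all even $i$, the inclusion $\iota_{k_n,i}$ splits if and only if $3\nmid i-1$. In particular $W\!K_2(k_n)\{3\}\cong\Z/3^{n+1}$ is a direct summand of $K_2(o_{k_n})\{3\}\cong(\Z/3^{n+1})^2$ for every $n$, although $\Psi_\infty\cong\Z/81$.
\end{example}

\begin{example}
Hypothesis (a) cannot be dropped from the last assertion of Theorem \ref{equiv}. Let $k=\Q(\sqrt{-201})$, so that $k'=\Q(\sqrt{67})$. The field $k'$ has class number one. Its $3$-units are generated by $-1$, $3$, $8+\sqrt{67}$ and the fundamental unit $48842+5967\sqrt{67}$. For the embedding in $\Q_3$ with $\sqrt{67}\equiv2\pmod9$, the last two are congruent to $\pm1$ modulo $9$. By (\ref{gold}), $\Psi_0=X_\Gamma\neq0$. By Corollary \ref{psicrit}, $\iota_{k,i}$ splits for no even $i$; for $i=2$ this is an instance of \cite[Example 6.3]{CM}. On the other hand $X$ is finite by \cite{IS}. So (b) holds, and the inclusions split in all high layers.
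\end{example}

\begin{example}
The ramification hypothesis cannot be dropped from \cite[Corollary 4.5]{CM}, for any odd $p$ and any $i$. Choose Dirichlet characters $\psi$, $\phi$ and $\rho$ as follows, using Chebotarev's theorem for the last two:
\begin{itemize}
\item $\psi$ has order $p^2$ and conductor $p^3$;
\item $\phi$ has order $p$ and prime conductor, and $\phi(p)\neq1$;
\item $\rho$ has order $p^2$ and a different prime conductor, and $\rho(p)=1$.
\end{itemize}
Let $k$ be the compositum of $\Q(\mu_p)$ and the field cut out by $\psi\phi\rho$. Then $K=k$, and $p$ is totally ramified in $k$. Let $v$ be the place above it. The group $\Psi(k)$ is the intersection of $X_\Gamma$ with the image of $D_v$ in $\Gal(L/k)^{ab}$. As $D_v$ injects into $\Gamma$, we have $\Psi(k)=0$.

The character $\psi^p$ is nontrivial over $k$ and trivial over $k_v$, so $n_v\geq1$. Over $k$ we have $\phi=(\psi\rho)^{-1}$. Hence $\phi$ is everywhere unramified over $k$, and it is split at $p$ over $k_\infty$. It is therefore a character of $X\rtimes\Gamma$, trivial on $\m X$ and on $\Gamma_1$. It is nontrivial on $D_v$, because $k_v/\qp$ is totally ramified. Thus $x_v\notin\m X$.

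Condition (ii) of Theorem \ref{crit} would give $x_v\in(c_v/c_0)\Sha\subseteq p\Sha$. So $\iota_{k,i}$ splits for no $i\geq2$.
\end{example}

\end{document}
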